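# Functional determinants on lenses and the heat kernel at an edge of any angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The functional determinant of the conformal Laplacian is evaluated on every region of $S^3$, $\mathbb R^3$ or $H^3$ bounded by two spherical caps with a common rim. Each cap may carry a Dirichlet or a conformal Robin condition. The calculation rests on the smeared heat-kernel coefficient $C_{3/2}$ for a piecewise smooth boundary. Its form is proved in all dimensions, and its edge terms are found explicitly for arbitrary dihedral angle and for Dirichlet, Robin and mixed conditions. The vertex term is reduced to one spectral value of a spherical polygon.

## 1. Introduction

Dowker and Apps [1] found determinants on caps, balls, shells and slices by integrating the conformal anomaly. In three dimensions the anomaly is the heat-kernel coefficient $C_{3/2}$. For a boundary with edges they conjectured its form, in terms of unknown functions $\lambda,\mu,\rho$ of the dihedral angle and a vertex function $\nu$. They fixed the edge functions at a right angle, which gave the hemiball and its relatives, and left the general angle open.

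The present paper removes that restriction. We prove the conjectured form and determine the functions, allowing different conditions on the two faces at an edge. The conformal method then applies at any angle. It gives the determinants on a family of lenses of which the three-dimensional ball, cap, hemiball and hemicap of [1] are special members.

Since [1], balls, generalised cones and caps have been treated in higher dimensions by separating variables [2,3,4]. Further right-angle values of edge coefficients appear in [5,6]. For polygons with curved sides, the heat trace was established through its constant term in [7].

The closest work is that of Looi and Sher [8] on plane domains. They express the Dirichlet corner term of order $t^{1/2}$ as an integral of the sector heat kernel, find its sign, and evaluate it at the angles $\pi/N$. If the conjecture of [1] is granted, this gives corresponding information on the Dirichlet $\lambda$ and $\mu$. They leave the general Neumann angle open. We know of no earlier Robin or mixed result at a general angle, no proof of the edge formula above two dimensions, and no evaluation of the determinant on a general lens.

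## 2. Basic equations

Let $\mathcal M$ be a compact Riemannian $d$-manifold with faces $\partial\mathcal M_i$. By *piecewise smooth* we mean the following. Near each point there is a chart in which the metric is smooth and $\mathcal M$ coincides with a Lipschitz domain $\Gamma\subset\mathbb R^d$ made up of coordinate orthants. Each face consists there of walls of these orthants lying in one hyperplane.

This allows edges $E$ of any dihedral angle $\theta$ in $(0,\pi)$ or $(\pi,2\pi)$, possibly varying along $E$, and trihedral vertices $V$. It also allows $\theta=\pi$, where the boundary is smooth but the condition on it may change.

The operator $P=-\Delta+\xi R$ is defined by the quadratic form
$$
\int_{\mathcal M}\big(|\nabla u|^2+\xi Ru^2\big)+\sum_i\int_{\partial\mathcal M_i}\psi_iu^2
$$
on the $H^1$ functions that vanish on the Dirichlet faces. On a Robin face $\psi_i$ is smooth and we put $\eta_i=1$. On a Dirichlet face we put $\eta_i=-1$ and $\psi_i=0$. For positive $P$ the effective action is $W=\frac12\ln\mathrm{Det}\,P=-\frac12\zeta'(0)$.

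A face has inward normal $n_i$, intrinsic scalar curvature $\widehat R$ and extrinsic curvature $\boldsymbol\kappa_i$. The trace $\kappa_i$ is positive on a ball. We write $f_n=n\cdot\nabla f$ and $f_{nn}=\nabla^2f(n,n)$.

At an edge the two faces are labelled $i=1,2$. Let $e_i$ be the unit normal to $E$ that points into face $i$, and $\mathbf H$ the trace of the vector-valued second fundamental form of $E$. Put
$$
k_i=\boldsymbol\kappa_i(e_i,e_i),\qquad h_i=\mathbf H\cdot n_i,\qquad \kappa^{(i)}=\mathbf H\cdot e_i ,
$$
so that $\kappa_i=k_i+h_i$.

The dependence on the angle is carried by two integrals, $I_0$ and $I_2$, and a combination of them,
$$
I_m(\theta)=\int_0^\infty x^m\big(T(\theta x)\tanh\pi x-1\big)\,dx,\qquad B_i=I_2+\frac{1+\eta_i}{4}I_0 . \tag{1}
$$
Here $T=\coth$ for like conditions ($\eta_1=\eta_2$) and $T=\tanh$ for unlike ones.

For like conditions and $\theta=\pi/N$, the bracket in (1) equals $\sum_{j=1}^{N-1}\cosh\big((\pi-2\pi j/N)x\big)/\cosh\pi x$. The integral $\int_0^\infty\cosh bx\,\mathrm{sech}\,\pi x\,dx=\frac12\sec(b/2)$ and its second derivative in $b$ then give
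$$
I_0=\frac12\sum_{j=1}^{N-1}\frac1{\sin(\pi j/N)},\qquad I_2=\frac18\sum_{j=1}^{N-1}\frac{1+\cos^2(\pi j/N)}{\sin^3(\pi j/N)} . \tag{2}
$$
For unlike conditions, $(I_0,I_2)$ is $(-\frac12,-\frac18)$ at $\theta=\pi/2$ and $(-\frac1\pi,-\frac1{12\pi})$ at $\theta=\pi$.

Now take $d=3$ and $\xi=1/8$. Let $\boldsymbol\kappa^\circ$ be the trace-free extrinsic curvature. Set $\tilde\psi=\psi-\kappa/4$ on Robin faces and $\tilde\psi=0$ on Dirichlet faces. Under $\bar g=e^{-2\omega}g$, with $\tilde\psi\to e^\omega\tilde\psi$, the change in the effective action is
$$
\begin{aligned}
W[\bar g,g]={}&\frac1{1536\pi}\sum_i\eta_i\int_{\partial\mathcal M_i}\Big[\big(4\widehat R+6\eta_i|\boldsymbol\kappa^\circ|^2+192\tilde\psi^2\big)\omega-16|\widehat\nabla\omega|^2\\
&\qquad\qquad+\big((6\eta_i-24)\kappa-96\tilde\psi\big)\omega_n+(6\eta_i-12)\omega_n^2+24\omega_{nn}\Big]\\
&+\frac1{8\pi}\sum_E\int_E\sum_{i=1,2}\Big[\Big(I_2(k_i-h_i)-2I_0\tilde\psi_i+\frac{\eta_i}{24}\kappa^{(i)}\Big)\omega+\Big(B_in_i-\frac{\eta_i}8e_i\Big)\cdot\nabla\omega\Big]\\
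&+(4\pi)^{-3/2}\sum_V\nu\,\omega .
\end{aligned}\tag{3}
$$
All quantities on the right refer to $g$, and $\nu$ is given by (10) below. Equation (3) is derived in section 9.

## 3. Conformal transformations

Write points of the unit sphere $S^3$ as $X=(X',X'')\in\mathbb R^2\times\mathbb R^2$. The lune of angle $\theta$ is the set where $X'$ lies in a plane wedge of that angle. Its faces are totally geodesic hemispheres and its edge is the great circle $X'=0$. The vectors $e_i,n_i$ can be regarded as constant vectors in the first $\mathbb R^2$.

For $a>0$ and $\mathbf c\in\mathbb R^2$, with $1+\mathbf c\cdot X'>0$ on the lune, put
$$
\bar g=\frac{a^2}{(1+\mathbf c\cdot X')^2}\,g,\qquad p_i=\mathbf c\cdot e_i,\qquad q_i=\mathbf c\cdot n_i . \tag{4}
$$
This metric has constant curvature $(1-|\mathbf c|^2)/a^2$. The faces become umbilic caps with principal curvatures $q_i/a$, meeting at angle $\theta$ along a circle of length $2\pi a$. We call the region a *lens*.

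Every compact region of $S^3$, $\mathbb R^3$ or $H^3$ bounded by two such caps arises in this way. A Möbius map takes it to a lune, where its metric has the form $g/(c_0+c'\cdot X'+c''\cdot X'')^2$. Positivity on the edge gives $c_0>|c''|$, so the group $SO(1,2)$ of Möbius maps preserving the lune can be used to remove $c''$.

In the flat case $p_i=\cos\alpha_i$ and $q_i=\sin\alpha_i$. Here $\alpha_i\in(-\pi,\pi)$ is the signed angle between cap $i$ and the disc spanning the rim, and $\theta=\alpha_1+\alpha_2$. The intersection, union and difference of two overlapping balls are included, as is a ball cut by any plane.

## 4. Functional determinants on lenses

Let each cap carry either the Dirichlet condition or the conformal Robin condition $\psi=\kappa/4$. The main result is
$$
\boxed{\;W_{\rm lens}=W_{\rm lune}(\theta)+\sum_{i=1,2}\Big[\frac{\eta_i}{96}\Big(\ln\frac{1+p_i}{a}-5p_i\Big)+\frac{1-6\eta_i}{128}\,\frac{q_i^2}{1+p_i}+\frac14B_i\,q_i\Big]\;} \tag{5}
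$$
for all $0<\theta<2\pi$. The lune value, obtained in section 10, is
$$
W_{\rm lune}=-\frac1{16}\int_{\mathbb R+i0}\frac{\cosh x}{x\sinh^2x}\,S\Big(\frac{\pi x}\theta\Big)dx+(\eta_1+\eta_2)\Big(\frac{\zeta_R'(-1)}8+\frac{\ln2}{96}+\frac1{32}\Big), \tag{6}
$$
with $S=\coth$ for like conditions and $S=\mathrm{cosech}$ for unlike ones.

To obtain (5), apply (3) to the lune. There $\widehat R=2$, while $\tilde\psi$ and all extrinsic curvatures vanish. On a face $X'=xe_i$ with $0\le x\le1$, and the area element is $2\pi\,dx$. Dropping the index $i$,
$$
\omega=\ln\frac{1+px}a,\quad |\widehat\nabla\omega|^2=\frac{p^2(1-x^2)}{(1+px)^2},\quad \omega_n=\frac q{1+px},\quad \omega_{nn}=-\frac{px}{1+px}-\omega_n^2 .
$$
With $l=\ln(1+p)$, the integrals over $0\le x\le 1$ are
$$
\int\omega=l+\frac lp-1-\ln a,\quad \int|\widehat\nabla\omega|^2=p-2+\frac{2l}p,\quad\int\omega_n^2=\frac{q^2}{1+p},\quad\int\frac{px}{1+px}=1-\frac lp .
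$$
The face therefore contributes
$$
\frac\eta{768}\Big[8\ln\frac{1+p}a-16p+(6\eta-36)\frac{q^2}{1+p}\Big].
$$
Its share of the edge term is $\frac14(Bq-\eta p/8)$. Adding these gives (5).

For a flat Dirichlet lens the result reads
$$
W=W_{\rm lune}+\frac{\ln a}{48}+\frac7{64}+\sum_{i=1,2}\Big[\frac{I_2(\theta)}4\sin\alpha_i-\frac{\ln(1+\cos\alpha_i)}{96}-\frac{\cos\alpha_i}{384}\Big]. \tag{7}
$$
At $a=1$, $W-W_{\rm lune}$ is $7/64$ for the ball and $(53-4\ln2)/384$ for the hemiball, as in [1]. The cap of colatitude $\Theta$ has $\theta=\pi$, $p_i=0$, $q_i=\cos\Theta$ and $a=\sin\Theta$. For it (5) gives $\frac1{48}\ln\sin\Theta+\frac7{64}\cos^2\Theta$, again as in [1].

A thin lens gives an informal check far from a right angle. As $\theta\to0$ with $\alpha_i\ge0$, we have $I_2\sim\zeta_R(3)/2\theta^3$ and $W_{\rm lune}\sim\zeta_R(3)/8\theta^2$. Hence $W\sim\zeta_R(3)/4\theta^2$, half of which comes from the edge. The same value follows by integrating the parallel-plate $\zeta$-function for the local thickness $\theta(a^2-r^2)/2a$ over the disc and continuing to $s=0$.

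As an example with unlike conditions, take the unit ball with the Dirichlet condition on a boundary cap of angular radius $\alpha$, and $\psi=1/2$ on the rest. Then $\alpha_1=\alpha$, $\alpha_2=\pi-\alpha$ and $a=\sin\alpha$. Evaluating (6) by residues,
$$
W=\frac{\zeta_R(3)}{8\pi^2}+\frac1{64}+\frac1{48}\ln\tan\frac\alpha2+\frac{\cos\alpha}{96}-\frac{\sin\alpha}{6\pi}.
$$

## 5. Non-smooth boundaries

We now state the heat-kernel results behind (3). They hold for any $d\ge2$, any $\xi$ and any smooth $\psi_i$, and are proved in sections 6 to 8.

For smooth $f$ there is a complete expansion without logarithms,
$$
\mathrm{Tr}\big(fe^{-tP}\big)\sim(4\pi t)^{-d/2}\sum_{k\ge0}C_{k/2}[f]\,t^{k/2}, \tag{8}
$$
in which
$$
\begin{aligned}
C_{3/2}[f]={}&\frac{\sqrt\pi}{192}\sum_i\eta_i\int_{\partial\mathcal M_i}\Big[\big(4\widehat R+12(1-8\xi)R+(6+3\eta_i)\kappa^2+6\eta_i\,\mathrm{tr}\,\boldsymbol\kappa^2-96\psi\kappa+192\psi^2\big)f\\
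&\qquad\qquad+\big((18\eta_i-12)\kappa-96\psi\big)f_n+24f_{nn}\Big]\\
&+\sqrt\pi\sum_E\int_E\sum_{i=1,2}\Big[\Big(B_i(k_i-h_i)+\frac{\eta_i}{24}\kappa^{(i)}-(1+\eta_i)I_0\big(\psi_i-\tfrac12h_i\big)\Big)f\\
&\qquad\qquad+\Big(B_in_i-\frac{\eta_i}8e_i\Big)\cdot\nabla f\Big]+\sum_V\int_V\nu f .
\end{aligned}\tag{9}
$$
The face integral is the known coefficient for a smooth boundary [9], which we take as given.

The tangent cone at a vertex cuts out a geodesic polygon $\mathcal P$ on the unit 2-sphere normal to $V$. If its sides have lengths $\ell_i$, and $\zeta_{\mathcal P}$ is the $\zeta$-function of $-\Delta+\frac14$ on it with the corresponding Dirichlet or Neumann conditions, then
$$
(4\pi)^{-3/2}\,\nu=-\frac12\zeta_{\mathcal P}\big(-\tfrac12\big)+\frac1{192\pi}\sum_i\eta_i\ell_i . \tag{10}
$$

The functions of [1] can be read off from (9) using $n_1+n_2=\tan(\theta/2)(e_1+e_2)$:

| | $\lambda$ | $\mu$ | $\rho$ |
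|---|---|---|---|
| Dirichlet | $-24I_2$ | $1+48I_2\tan\frac\theta2$ | |
| Robin | $24I_2+12I_0$ | $1-48I_2\tan\frac\theta2$ | $-24I_0\tan\frac\theta2$ |

At $\theta=\pi/2$ these are $(-3,7)$ and $(9,-5,-12)$, the values found there. The relations that [1] deduced from conformal invariance hold at every angle. None of these facts is used in the proof.

For a plane domain, a corner adds to the heat trace the term
$$
\frac{\sqrt t}{4\sqrt\pi}\sum_{i=1,2}\big(B_i\kappa_i-2I_0\psi_i\big).
$$
With (2), the Dirichlet case reproduces the values of [8] at $\theta=\pi/N$. The unlike case at $\theta=\pi/2$ agrees with the half-disc expansions in [6].

The Neumann term is $\sqrt t\,(2I_2+I_0)(\kappa_1+\kappa_2)/8\sqrt\pi$. This is the factorisation anticipated in [8], and by (1) its angular factor has the sign of $\pi-\theta$. For corners with $\theta\neq\pi$, (8) also sharpens the remainder $O(t\ln t)$ of [8] to $O(t)$.

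## 6. Existence and form of the expansion

By a partition of unity, take $f$ supported in a small chart. Extend $g$ and the $\psi_i$ smoothly to $\mathbb R^d$, constant outside a compact set, and work first on $\Gamma$.

For $|\epsilon|\le1$, let $A(\epsilon,x,z)$ be the operator on the translated domain $\Gamma-z$, with coordinate $y$, that has metric components $g_{\mu\nu}(x+\epsilon y)$, potential $\epsilon^2\xi R(x+\epsilon y)$ and Robin functions $\epsilon\psi_i(x+\epsilon y)$. Components of $z$ may be $\pm\infty$, in which case the limiting domain is meant. Fix $\chi\in C_c^\infty(\mathbb R^d)$ with $\int\chi=1$ and set
$$
\Phi(\epsilon,x,z)=\mathrm{Tr}\big(e^{-A}f(x+\epsilon y)\chi(y)\big).
$$
When $z=x/\epsilon$, $A$ is $\epsilon^2P$ written in the coordinate $y$. Therefore
$$
\mathrm{Tr}\big(fe^{-\epsilon^2P}\big)=\epsilon^{-d}\int_{\mathbb R^d}\Phi(\epsilon,x,x/\epsilon)\,dx. \tag{11}
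$$
Two properties of $\Phi$ are needed.

(a) It is smooth in $(\epsilon,x)$, and each derivative is bounded uniformly in $z$.

(b) Sending $z_j$ to infinity, with its sign kept, changes $\Phi$ and each of these derivatives by $O(e^{-c|z_j|})$ for some $c>0$.

To prove (a) we use exponential weights, as in Combes and Thomas [10]. Let $\mathcal V\subset H^1$ be the form domain and $L:\mathcal V\to\mathcal V^*$ the map given by the form of $A-\lambda$. The resolvent is $G=L^{-1}\sqrt g$. Take $\lambda$ on the rays $-\Lambda+e^{\pm i\pi/4}\mathbb R_+$ with $\Lambda$ large. By the trace inequality, $L$ is then uniformly coercive after multiplication by a phase.

Let a subscript $\gamma$ denote a space multiplied by $\exp(-\gamma\sqrt{1+y^2})$. Conjugation by this weight changes $L$ by $O(\gamma)$ in norm. So $L^{-1}:\mathcal V^*_\gamma\to\mathcal V_\gamma$ is uniformly bounded for $0\le\gamma\le\gamma_0$, with $\gamma_0$ small.

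The $(\epsilon,x)$-derivatives of the coefficients of $L$ grow at most polynomially in $y$. Thus $L$ is smooth as a map $\mathcal V_\gamma\to\mathcal V^*_{\gamma'}$ whenever $\gamma'<\gamma$. By the resolvent identity, so is $L^{-1}:\mathcal V^*_\gamma\to\mathcal V_{\gamma'}$, with bounds polynomial in $\lambda$.

The inclusion $\mathcal V_\gamma\to L^2_{\gamma'}$ lies in every Schatten class of exponent greater than $d$, uniformly in $z$. To see this, cut $\Gamma-z$ into unit cubes. On each cube the $n$th singular value of $H^1\to L^2$ is $O(n^{-1/d})$, and the ratio of the weights decays exponentially from cube to cube.

Multiplying $m>d+1$ resolvents with successively smaller weights, we find that $G^m:L^2_{\gamma_0}\to L^2$ is smooth in trace norm. Since $e^{-A}$ is a constant multiple of $\int e^{-\lambda}G^m\,d\lambda$ and $\chi$ has compact support, (a) follows.

For (b), let a primed and an unprimed problem coincide in $|y|<r$, and extend both resolvents by zero. Take a cut-off $\phi$ supported in this ball and equal to 1 for $|y|<r-1$. Then
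$$
G-G'=(1-\phi)G-G'(1-\phi)+L'^{-1}(L'\phi-\phi L)\,G .
$$
Each term has a factor supported in $|y|\ge r-1$, so it is $O(e^{-cr})$ as a map $L^2_\gamma\to L^2_{\gamma'}$. In the telescoping sum for $G^m-G'^m$, the other $m-1>d$ factors turn this into a trace-norm bound. This proves (b) for $\Phi$, and interpolation with (a) gives it for the derivatives.

The same comparison, with the rescaled distance in the weight, shows that replacing $\mathcal M$ by $\Gamma$ changes the smeared trace by $O(t^\infty)$.

Now split the integral (11) into orthants. In each one, let $\Pi_j$ be the operation of sending $z_j$ to infinity, and write
$$
\Phi=\sum_{J\subset\{1,\dots,d\}}\Phi_J,\qquad\Phi_J=\prod_{j\in J}(1-\Pi_j)\prod_{j\notin J}\Pi_j\,\Phi .
$$
The term $\Phi_J$ depends on $z$ only through $z_J$. By (b), it and its $(\epsilon,x)$-derivatives decay exponentially in $z_J$. Substituting $x_J=\epsilon z_J$, its contribution to (11) is
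$$
\epsilon^{|J|-d}\int\Phi_J\big(\epsilon,(\epsilon z_J,x_{J^c}),z_J\big)\,dz_J\,dx_{J^c}.
$$
The integral is smooth in $\epsilon$ up to $\epsilon=0$, which proves (8). Any further smooth parameter in the data can be treated like $x$, so (8) may be differentiated with respect to it.

At $\epsilon=0$ the operator $A$ has constant coefficients. Assign weight one to each derivative and to each factor of $\psi$. By the chain rule, $C_{k/2}[f]$ is a sum of integrals over the strata $x_J=0$ of polynomials of weight $k-|J|$, with coefficients depending smoothly on $g_{\mu\nu}(x)$. Only actual faces, edges and vertices occur, because $\Phi_J=0$ if the limiting domain and its faces are invariant under translation of some $y_j$, $j\in J$.

Take $k=3$ and subtract the face integral in (9). Integrate by parts along each stratum to remove tangential derivatives from $f$, which preserves the weight count. The remaining volume and face integrands vanish, by the smooth result applied to $f$ supported away from the edges. What is left is
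$$
\sum_E\int_E\big(bf+\mathbf v\cdot\nabla f\big)+\sum_V\int_V\nu f, \tag{12}
$$
with $\mathbf v$ normal to $E$. Such a representation is unique, so $b$, $\mathbf v$ and $\nu$ are independent of the chart.

Both $\mathbf v$ and $\nu$ have weight zero and so depend only on the tangent cone. The scalar $b$ is linear in $\psi_i$ and $\partial g$. Construct a chart from normal coordinates at a point of $E$ by straightening the faces and the edge. In this chart $\partial g$ at that point is linear in their second fundamental forms. Invariance under $O(d-2)$ then makes $b$ a linear combination of $k_i$, $\mathbf H$ and $\psi_i$, with coefficients depending on $\theta$ and the $\eta_i$. Products with a circle show that these coefficients do not depend on $d$.

## 7. The flat wedge

Let $K(t,x)$ be the diagonal heat kernel of the plane wedge $0<\varphi<\theta$ with Dirichlet or Neumann sides. Let $Q_i$ be the quadrant spanned by $e_i$ and $n_i$. Define $D$ on the whole plane by
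$$
K\,1_{\rm wedge}=\frac1{4\pi t}\Big(1_{\rm wedge}+\sum_i\eta_i\,e^{-(n_i\cdot x)^2/t}\,1_{Q_i}\Big)+D(t,x).
$$
Far from the apex, $K$ is exponentially close to the kernel of the plane or of a half-plane. Hence $D(t,x)=t^{-1}D(1,x/\sqrt t)$ decays exponentially. The terms of order $t^{\pm1/2}$ in $K[f]=\int fK$ are therefore
$$
\sum_i\eta_i\int_{\text{side }i}\Big(\frac f{8\sqrt{\pi t}}+\frac{\sqrt t\,f_{nn}}{32\sqrt\pi}\Big)+\frac{\sqrt t}{4\pi}\,\mathbf v\cdot\nabla f(0),\qquad\mathbf v=4\pi\int x\,D(1,x)\,d^2x . \tag{13}
$$

The moment is computed from the classical Kontorovich–Lebedev representation of the kernel of $(1-\Delta)^{-1}$ (see [7]),
$$
\frac2{\pi^2}\int_0^\infty\beta\sinh\pi\beta\;K_{i\beta}(r)K_{i\beta}(r')\,g_\beta(\varphi,\varphi')\,d\beta .
$$
Here $g_\beta$ is the Green function of $-\partial_\varphi^2+\beta^2$ on $(0,\theta)$. Summing its images gives, with $T=T(\theta\beta)$,
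$$
2\beta g_\beta(\varphi,\varphi)=T+\tfrac12(1+T)\big(\eta_1e^{-2\beta\varphi}+\eta_2e^{-2\beta(\theta-\varphi)}\big). \tag{14}
$$
For the whole plane the right side is replaced by $\coth\pi\beta$. The image term of a half-plane is $\eta\cosh\beta(\pi-2\varphi)/\sinh\pi\beta$. The radial integrals needed are ([11], 6.576.4)
$$
\int_0^\infty K_{i\beta}^2\,dr=\frac{\pi^2}{4\cosh\pi\beta},\qquad\int_0^\infty r^2K_{i\beta}^2\,dr=\frac{\pi^2(1+4\beta^2)}{32\cosh\pi\beta}.
$$

The angular factor belonging to $D$ is (14) minus the plane term and the two image terms, each on its own range of $\varphi$. It is exponentially small for large $\beta$ and $O(1/\beta)$ for small $\beta$, so the integrations can be taken in any order. Integrated against the unit radial vector, its three parts give the following.

- The constant part, $T-\coth\pi\beta$, gives $(T-\coth\pi\beta)(n_1+n_2)$.
- The exponentials in (14) give $\sum_i\eta_i(2\beta e_i+Tn_i)/(1+4\beta^2)$.
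- The subtracted images give $-\sum_i\eta_i\big((2\beta+\mathrm{cosech}\,\pi\beta)e_i+\coth\pi\beta\;n_i\big)/(1+4\beta^2)$.

The first moment of $D$ is proportional to $t^{1/2}$, whose Laplace transform supplies a factor $\Gamma(3/2)$. Dividing by it,
$$
\begin{aligned}
\mathbf v&=\frac{\sqrt\pi}4\sum_i\int_0^\infty\Big[(1+4\beta^2+\eta_i)(T\tanh\pi\beta-1)\,n_i-\frac{\eta_i\,e_i}{\cosh\pi\beta}\Big]d\beta\\
&=\sqrt\pi\sum_i\Big(B_in_i-\frac{\eta_i}8e_i\Big).
\end{aligned}\tag{15}
$$

On a Neumann side, (14) equals $2T$, against $2\coth\pi\beta$ for the half-plane. By the first radial integral, the difference of the two Green functions integrates along the side to $I_0/2$. Scaling then gives
$$
\int_0^\infty\Big(K(t,re_i)-\frac1{2\pi t}\Big)dr=\frac{I_0}{2\sqrt{\pi t}} . \tag{16}
$$

## 8. Edge and corner contributions

*The edge term*

Since $b$ is linear in the curvatures and in $\psi$, first-order perturbation theory determines it. Let $\Omega$ be a flat polygon with a corner of angle $\theta$, and take $\xi=0$. Give $\Omega\times S^1$ the metric
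$$
e^{2\sigma}g_\Omega+e^{2w}dy^2,
$$
where $\sigma$, $w$ and the $\psi_i$ are infinitesimal, independent of $y$ and supported near that corner. A conformal deformation of the sector was also used in [8]. The warping $w$ serves to bend the edge.

To first order, with $s$ the arc length along a side,
$$
k_i=-n_i\cdot\nabla\sigma,\qquad\mathbf H=-\nabla w,\qquad R=-2\Delta(\sigma+w),\qquad\widehat R=-2w_{ss}.
$$
All possible values of $k_i$, $\mathbf H$ and $\psi_i$ are obtained in this way. (At $\theta=\pi$ the boundary is smooth, so $k_1=k_2$.)

Consider an unperturbed mode $u(x)e^{ipy}$, where $-\Delta u=\lambda u$ and $\int u^2=1$. Its Rayleigh quotient changes by
$$
\int_\Omega\big[w(|\nabla u|^2-\lambda u^2)-2(p^2w+\lambda\sigma)u^2\big]+\int_{\partial\Omega}\psi u^2 .
$$
Testing the eigenvalue equation with $wu$ turns the first term into $\frac12\int_\Omega u^2\Delta w+\frac12\int_{\partial\Omega}w_nu^2$. In the sum over $p$, $2tp^2$ averages to 1 up to exponentially small terms. The variation of the heat trace, divided by the heat trace of the circle, is thus
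$$
K[w]-\frac t2K[\Delta w]-2t\,\partial_tK[\sigma]-t\int_{\partial\Omega}\big(\psi+\tfrac12w_n\big)K .
$$
By locality, $K$ may be taken to be the wedge kernel. Using (13) and (16), the variation of $C_{3/2}[1]$ per unit length of the circle is
$$
\sqrt\pi\sum_i\eta_i\int\Big(\frac{(w-\sigma)_{nn}}8-\frac{\Delta w}4\Big)ds+\mathbf v\cdot\nabla(w-\sigma)-\sqrt\pi I_0\sum_i(1+\eta_i)\big(\psi_i+\tfrac12n_i\cdot\nabla w\big).
$$
According to the face formula and (12), the same quantity is
$$
-\sqrt\pi\sum_i\eta_i\int\Big(\frac{\Delta(\sigma+w)}8+\frac{w_{ss}}{24}\Big)ds+b .
$$
On equating the two, the normal derivatives cancel from the integrals. What remains of them is the total derivative
$$
\sqrt\pi\sum_i\eta_i\int\Big(\frac{\sigma_{ss}}8-\frac{w_{ss}}{12}\Big)ds=\sqrt\pi\sum_i\eta_i\,e_i\cdot\nabla\Big(\frac w{12}-\frac\sigma8\Big).
$$
Inserting (15), we obtain
$$
b=\sqrt\pi\sum_i\Big[B_i(k_i-h_i)+\frac{\eta_i}{24}\kappa^{(i)}-(1+\eta_i)I_0\big(\psi_i-\tfrac12h_i\big)\Big].
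$$
This proves the edge part of (9).

*The corner term*

That a cone contributes through the $\zeta$-function of its base is due to Cheeger [12] (see also [3]). The precise constant belonging to (9) is most easily fixed on a spherical domain, as was done for reflection groups in [13].

Take the region $d\chi^2+\sin^2\!\chi\,g_{\mathcal P}$ of $S^3$, with $\xi=1/8$ and $\psi=0$. It has two vertices of the given type, geodesic edges, and totally geodesic faces of areas $2\ell_i$. Hence
$$
\zeta(0)=2(4\pi)^{-3/2}\nu+\frac1{96\pi}\sum_i\eta_i\ell_i . \tag{17}
$$

Let $\beta_j^2$ be the eigenvalues of $-\Delta+\frac14$ on $\mathcal P$. Separation of variables gives the eigenvalues $\varpi^2-\frac14$ of $P$, where $\varpi=\beta_j+n+\frac12$ and $n\ge0$. Put $Z(s)=\sum\varpi^{-s}$ and let $N$ be its residue at $s=2$. Binomial expansion shows that $\zeta(0)=Z(0)+N/8$.

The part of (9) already proved gives $C_{3/2}[1]=0$ on $\mathcal P$, so $\zeta_{\mathcal P}$ is regular at $-\frac12$. By Mellin inversion, the coefficients of $\tau^{-1}$ and $\tau$ in $\sum_je^{-\tau\beta_j}$ are
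$$
c_{-1}=\frac1{4\pi}\sum_i\eta_i\ell_i,\qquad c_1=-\zeta_{\mathcal P}(-\tfrac12).
$$
Since $\sum e^{-\tau\varpi}=\sum_je^{-\tau\beta_j}/2\sinh(\tau/2)$, we have $N=c_{-1}$ and $Z(0)=c_1-c_{-1}/24$. Thus $\zeta(0)=c_1+c_{-1}/12$, and comparison with (17) gives (10).

For the Neumann triangle of a reflection group with degrees $(2,d_1,d_2)$,
$$
\sum_je^{-\tau\beta_j}=\frac{e^{-\tau/2}}{(1-e^{-d_1\tau})(1-e^{-d_2\tau})},
$$
and (10) equals $(d_1+d_2-1)(d_1-1)(d_2-1)/48d_1d_2$. The pairs $(3,4)$, $(4,6)$ and $(6,10)$ give $1/16$, $15/128$ and $15/64$, the values quoted in [1].

## 9. The cocycle function

Let $d=3$ and $\xi=1/8$. Under $g\to e^{-2\omega}g$ and $u\to e^{\omega/2}u$, the quadratic form is unchanged, while the squared norm becomes $\int e^{-2\omega}u^2$. It follows that $\delta\zeta(s)=-2s\,\mathrm{Tr}(\delta\omega\,P^{-s})$. By (8),
$$
\delta W=(4\pi)^{-3/2}C_{3/2}[\delta\omega].
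$$
We integrate this along $e^{-2v\omega}g$, $0\le v\le1$, as is done for smooth boundaries in [14].

In (9), the coefficient of $f$ on a face is now $4\widehat R+6\eta|\boldsymbol\kappa^\circ|^2+192\tilde\psi^2$, and that of $f_n$ is $(6\eta-24)\kappa-96\tilde\psi$. On an edge the coefficient of $f$ is $I_2(k_i-h_i)-2I_0\tilde\psi_i+\eta_i\kappa^{(i)}/24$.

Apart from scale factors, which cancel against the measures, only four quantities change along the path:
$$
\widehat R\to\widehat R+2v\widehat\Delta\omega,\qquad\kappa\to\kappa+2v\omega_n,
$$
$$
\kappa^{(i)}\to\kappa^{(i)}+v\,e_i\cdot\nabla\omega,\qquad\omega_{nn}\to\omega_{nn}+v\big(\omega_n^2-|\widehat\nabla\omega|^2\big).
$$
After integration over $v$, the terms quadratic in $\omega$ for face $i$ are
$$
\frac{\eta_i}{1536\pi}\int_{\partial\mathcal M_i}\big[4\omega\widehat\Delta\omega+(6\eta_i-12)\omega_n^2-12|\widehat\nabla\omega|^2\big]+\frac{\eta_i}{384\pi}\int_{\partial(\partial\mathcal M_i)}\omega\,e_i\cdot\nabla\omega .
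$$
Partial integration of the first term cancels the last one and leaves $-16|\widehat\nabla\omega|^2$ in all. Together with the linear terms, this is (3).

## 10. The lune effective action

Lune determinants were studied by Dowker [15,16], whose method we follow. Separation of variables gives the eigenvalues $\varpi^2-\frac14$, with
$$
\varpi=1+n+\Big(m+\frac12-\frac{\eta_1+\eta_2}4\Big)\frac\pi\theta,\qquad m,n\ge0,
$$
and multiplicity $n+1$. They are all positive, so there are no zero modes on any lens. Summing,
$$
\sum e^{-\tau\varpi}=\frac1{4\sinh^2(\tau/2)}\Big[\frac12S\Big(\frac{\pi\tau}{2\theta}\Big)+\frac{\eta_1+\eta_2}4\Big]. \tag{18}
$$
The residue of $Z(s)=\sum\varpi^{-s}$ at $s=2$ is therefore $N=(\eta_1+\eta_2)/4$.

Put $Y(s)=\sum\big[(\varpi-\frac12)^{-s}+(\varpi+\frac12)^{-s}\big]$. The series for
$$
\zeta(s)-Z(2s)-\tfrac14sZ(2s+2)\qquad\text{and}\qquad Y(s)-2Z(s)-\tfrac14s(s+1)Z(s+2)
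$$
converge near $s=0$, and their derivatives there agree term by term. Hence $\zeta'(0)=Y'(0)-N/4$.

Now $\Gamma(s)Y(s)$ is the Mellin transform of (18) multiplied by $2\cosh(\tau/2)$. The part containing $S$ is odd in $\tau$. Its transform is therefore regular at $s=0$, where it equals half the integral along $\mathbb R+i0$. The other part contributes $2N(2^{s-1}-1)\zeta_R(s-1)$ to $Y(s)$. Collecting terms gives (6).

For Dirichlet conditions, summing residues at $\theta=\pi$ returns the hemisphere value used in [1]. At $\theta=\pi/2$ it gives
$$
W_{\rm lune}=\frac3{16}\zeta_R'(-2)-\frac14\zeta_R'(-1)+\frac7{96}\ln2-\frac1{16}.
$$
This corrects the quartersphere value in the preprint of [1], where a degeneracy factor equal to $m$ is entered as $m^2$. The Dirichlet hemiball of radius $a$ then has
$$
W=\frac3{16}\zeta_R'(-2)-\frac14\zeta_R'(-1)+\frac{\ln2}{16}+\frac{29}{384}+\frac{\ln a}{48}.
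$$

## 11. Conclusion

The edge part of $C_{3/2}$ is determined, in every dimension, by the two integrals in (1). The three-dimensional conformal method is consequently available at any dihedral angle.

Some limitations remain. The vertex formula (10) is explicit only when the spectrum of the polygon is known. The proof does not cover cusps, tangential joins with a jump in curvature, or general vertices with more than three faces. Equation (3) holds for any Robin function for which $P$ is positive, but the absolute values (5) require $\psi=\kappa/4$.

Four-dimensional lenses would need the edge part of $C_2$. Section 6 shows that it exists and is local. It is quadratic in the extrinsic curvatures, however, and at a general angle only some of its coefficients are determined in [5].
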